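\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathbb S^k}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the energy identity for approximate biharmonic maps into spheres in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wang-Zheng energy identity for approximate biharmonic maps from a four dimensional domain into a sphere, with bi-tension fields bounded in $L^p$ for some $p>1$. The Hessians are locally bounded in $W^{1,\frac43}$, and this bound forces them to converge strongly once a maximal family of bubbles has been subtracted. Neck regions, Lorentz spaces and Hodge decompositions are not needed.
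\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded smooth domain of $\R^4$, $\Sk$ is the unit sphere of $\R^{k+1}$, and
$$
W^{2,2}(\Omega,\Sk)=\Big\{v\in W^{2,2}(\Omega,\R^{k+1}):\ |v|=1\ \text{a.e.}\Big\}.
$$
We are concerned with the energy lost along weakly convergent sequences in the following class of maps.

\begin{definition}
Given an open set $U\subset\R^4$ and $h\in L^1_\loc(U,\R^{k+1})$, we say that $u\in W^{2,2}_\loc(U,\Sk)$ is an approximate biharmonic map with bi-tension field $h$ when
\begin{equation}\label{eq}
\Delta^2u+\left(|\Delta u|^2+\Delta|\nabla u|^2+2\langle\nabla u,\nabla\Delta u\rangle\right)u=h
\end{equation}
as distributions. Here $\langle\nabla u,\nabla\Delta u\rangle$ stands for $\nabla\cdot\langle\nabla u,\Delta u\rangle-|\Delta u|^2$. Solutions with $h=0$ are called biharmonic maps.
\end{definition}

For $h=0$, (\ref{eq}) is the Euler-Lagrange equation of the Hessian energy $\int|\nabla^2u|^2$. By the regularity theorem of Chang-Wang-Yang \cite{CWY} (see also Wang \cite{W}), every biharmonic map in $W^{2,2}_\loc(U,\Sk)$, $U\subset\R^4$, is smooth. Since the Hessian energy is scale invariant, sequences of solutions may nevertheless concentrate at points. Energy identities for such sequences are due to Wang \cite{W} and, for intrinsic biharmonic maps, to Hornung-Moser \cite{HM}. We reprove the following extension, which is the main theorem of Wang-Zheng \cite{WZ1}.

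\begin{theorem}\label{main}
Let $1<p<\infty$, and let $u_m\in W^{2,2}(\Omega,\Sk)$ be approximate biharmonic maps with bi-tension fields $h_m$, such that
$$
M:=\sup_m\Big(\|u_m\|_{W^{2,2}(\Omega)}+\|h_m\|_{L^p(\Omega)}\Big)<\infty,
$$
$u_m\wto u$ in $W^{2,2}$, and $h_m\wto h$ in $L^p$. Then, along a subsequence, the following hold.\\
(i) The limit $u$ is approximate biharmonic, and its bi-tension field is $h$.\\
(ii) For some set $\Sigma=\{x_1,\dots,x_L\}\subset\Omega$, $L\ge0$, the convergence $u_m\to u$ is strong in $W^{2,2}_\loc\cap C^0_\loc(\Omega\setminus\Sigma)$.\\
(iii) To each $x_i$ there correspond $L_i\ge1$ nonconstant smooth biharmonic maps $\omega_{ij}:\R^4\to\Sk$ of finite Hessian energy for which
\begin{align}
\lim_{m\to\infty}\int_{B_{r_i}(x_i)}|\nabla^2u_m|^2&=\int_{B_{r_i}(x_i)}|\nabla^2u|^2+\sum_{j=1}^{L_i}\int_{\R^4}|\nabla^2\omega_{ij}|^2,\label{id1}\\
\lim_{m\to\infty}\int_{B_{r_i}(x_i)}|\nabla u_m|^4&=\int_{B_{r_i}(x_i)}|\nabla u|^4+\sum_{j=1}^{L_i}\int_{\R^4}|\nabla\omega_{ij}|^4,\label{id2}
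\end{align}
with $r_i=\frac12\operatorname{dist}\big(x_i,\partial\Omega\cup(\Sigma\setminus\{x_i\})\big)$.

Moreover $L\le\sum_iL_i\le M^2/\epsilon_0^2$, where $\epsilon_0>0$ depends only on $k$.
\end{theorem}

The subsequence is implicit in \cite{WZ1}. It cannot be avoided, as one sees by interlacing a concentrating sequence with its weak limit.

The proof in \cite{WZ1} bounds $\nabla^2u_m$ in the Lorentz space $L^{2,1}$ by a Hodge decomposition, and derives small energy compactness from potential estimates in Morrey spaces. It then reduces to a single bubble by the induction of Ding-Tian \cite{DT}, and shows that $\nabla^2u_m$ is small in $L^{2,\infty}$ on the neck. Later work covers more general situations. Arbitrary targets are treated by Laurain-Rivi\`ere \cite{LR}, by Wang-Zheng \cite{WZ2} for $p>\frac43$, and by Liu-Yin \cite{LY} for exact solutions. Bi-tension fields in $L\log L$ are treated by Breiner-Lamm \cite{BL} for spheres and by Guo-Qi-Sun-Wang \cite{GQSW} for the Lamm-Rivi\`ere system. These proofs also go through a bubble tree and estimates on its necks.

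Our proof needs neither. It has three steps.
\begin{enumerate}
\item Two applications of the interior estimate for the Laplacian bound $\nabla^2u_m$ in $W^{1,\frac43}_\loc$. No smallness is required.
\item We subtract from $\nabla^2u_m$ its weak limit and a largest possible family of bubbles, which are defined merely as weak limits of rescalings. By maximality, every blow up of the remainder tends to zero weakly.
\item A refined form of the embedding $W^{1,\frac43}\subset L^2$ turns this into strong convergence in $L^2_\loc$. The identity (\ref{id1}) is then Pythagoras' theorem.
\end{enumerate}
All bubbles are handled at once, and the same lines applied to $|\nabla u_m|^2$ give (\ref{id2}). Strong $W^{2,2}$-convergence away from $\Sigma$ is a by-product, so no small energy compactness lemma is needed. From outside we use textbook facts on Sobolev spaces and harmonic functions, the Calder\'on-Zygmund inequality and the Hardy-Littlewood maximal theorem. The regularity theorem quoted above serves only to justify the word ``smooth'' in (iii).

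The ingredients have known sources, and the contribution here is to combine them so that the neck analysis disappears. The conservation law in Lemma \ref{law} is taken from \cite{W,WZ1}; for its equivalence with the equation compare Herr-Lamm-Schnaubelt \cite{HLS}. The closest earlier work is \cite{BL}. There $\nabla^3u$ is bounded in $L^{\frac43,1}$ by means of the identity (\ref{split}) below, and concentration-compactness in $W^{1,\frac43}$ is used for small energy compactness, while the energy identity is obtained from Lorentz duality on necks. Theorem \ref{third} is an easier Lebesgue space version of their estimate. Subtracting weak limits of rescalings goes back to Struwe \cite{St} and Brezis-Coron \cite{BC}. We follow the form it takes in the profile decompositions of Solimini \cite{So}, G\'erard \cite{G} and Schindler-Tintarev \cite{ST}. Lemma \ref{refined} is a variant of an inequality of Palatucci-Pisante \cite{PP}, and we prove it by Hedberg's argument \cite{H}, as does Van Schaftingen \cite{VS}. Everything we need from the works in this paragraph is proved below.

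In \S2 we estimate the third derivatives. The bubbles are selected in \S3, the remainder is shown to vanish in \S4, and Theorem \ref{main} is deduced in \S5.

\section{A priori estimates of third derivatives}

This section contains all the analysis of the equation. Constants $C$ depend only on $k$ and $p$. Differentiating $|u|^2=1$ twice gives $\langle\Delta u,u\rangle=-|\nabla u|^2$. Hence every $u\in W^{2,2}_\loc(U,\Sk)$ satisfies
\begin{equation}\label{point}
|\nabla u|^2\le|\Delta u|\le2|\nabla^2u|,\qquad |\nabla^2u||\nabla u|+|\nabla u|^3\le C|\nabla^2u|^{\frac32}.
\end{equation}
For $y,z\in\R^{k+1}$, let $y\wedge z$ be the matrix with entries $y^\mu z^\nu-y^\nu z^\mu$. The same identity gives
\begin{equation}\label{split}
\Delta u=(\Delta u\wedge u)u-|\nabla u|^2u.
\end{equation}

We begin by putting the equation in divergence form.

\begin{lemma}\label{law}
Equation (\ref{eq}) holds if and only if
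\begin{equation}\label{cons}
\langle h,u\rangle=0\quad\text{and}\quad\Delta(\Delta u\wedge u)=2\nabla\cdot(\Delta u\wedge\nabla u)+h\wedge u.
\end{equation}
Consequently, if $(u_m,h_m)$ solve (\ref{eq}), $u_m\wto u$ in $W^{2,2}_\loc$ and $h_m\wto h$ in $L^p_\loc$, then $(u,h)$ solves (\ref{eq}).
\end{lemma}

\pf By mollification, we may use as test functions all compactly supported functions in $W^{2,2}\cap L^\infty$. Since $W^{2,2}_\loc\subset W^{1,4}_\loc$, this class is stable under multiplication by the components of $u$. For a scalar test function $\psi$,
$$
\int\langle\Delta u,\Delta(\psi u)\rangle=\int\Big(|\Delta u|^2\psi+2\langle\nabla u,\Delta u\rangle\cdot\nabla\psi-|\nabla u|^2\Delta\psi\Big),
$$
which is minus the action on $\psi$ of the bracket in (\ref{eq}). Thus (\ref{eq}) says that
$$
\int\big\langle\Delta u,\Delta(\varphi-\langle\varphi,u\rangle u)\big\rangle=\int\langle h,\varphi\rangle
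$$
for all vector valued test functions $\varphi$. For $\varphi=\psi u$, this is the first equation of (\ref{cons}) tested with $\psi$. For $\varphi=\psi(u^\nu e_\mu-u^\mu e_\nu)$, where $\{e_\mu\}$ is the standard basis, it is the $(\mu,\nu)$ entry of the second equation tested with $\psi$. The equivalence follows, because every $\varphi$ is a sum of fields of these two types:
$$
\varphi=\langle\varphi,u\rangle u+\sum_{\mu,\nu}\varphi^\mu u^\nu(u^\nu e_\mu-u^\mu e_\nu).
$$
In the last assertion, Rellich's theorem and $|u_m|=1$ give $u_m\to u$ in $W^{1,2}_\loc$ and in $L^q_\loc$ for all $q<\infty$. Each product in (\ref{cons}) therefore pairs a weakly convergent factor with a strongly convergent one, and passes to the limit. \qed

Next we record the interior estimate for the Laplacian in the form we need.

\begin{lemma}\label{linear}
Let $v\in L^2(B_r)$ solve $\Delta v=\nabla\cdot G+g$, with $G\in L^{\frac43}(B_r)$ and $g\in L^p(B_r)$. Then for $0<\tau\le\frac12$,
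$$
\|v\|_{L^2(B_{\tau r})}+\|\nabla v\|_{L^{\frac43}(B_{\tau r})}\le C\Big(\tau^2\|v\|_{L^2(B_r)}+\|G\|_{L^{\frac43}(B_r)}+r^{4-\frac4p}\|g\|_{L^p(B_r)}\Big).
$$
\end{lemma}

\pf By scaling, take $r=1$. The Newtonian potential $\mathcal N$ is bounded from $L^q(B_1)$ to $W^{2,q}(B_1)$ for $1<q<\infty$, by the Calder\'on-Zygmund inequality \cite[Theorem 9.9]{GT}. Since $W^{2,p}(B_1)\subset W^{1,\frac43}(B_1)\subset L^2(B_1)$, the function $w=\nabla\cdot\mathcal NG+\mathcal Ng$ satisfies
$$
\|w\|_{L^2(B_1)}+\|\nabla w\|_{L^{\frac43}(B_1)}\le C\Big(\|G\|_{L^{\frac43}(B_1)}+\|g\|_{L^p(B_1)}\Big).
$$
The difference $v-w$ is harmonic, so $|v-w|+|\nabla(v-w)|\le C\|v-w\|_{L^2(B_1)}$ on $B_{\frac12}$. As $|B_\tau|^{\frac12}+|B_\tau|^{\frac34}\le C\tau^2$, the estimate follows. \qed

\begin{theorem}\label{third}
Let $u\in W^{2,2}(B_r,\Sk)$ be an approximate biharmonic map with bi-tension field $h\in L^p(B_r)$, and put $E=\|\nabla^2u\|_{L^2(B_r)}$. Then for $0<\theta\le\frac14$,
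\begin{equation}\label{key}
\|\nabla^2u\|_{L^2(B_{\theta r})}+\|\nabla^3u\|_{L^{\frac43}(B_{\theta r})}\le C\Big(\theta E+E^{\frac32}+r^{4-\frac4p}\|h\|_{L^p(B_r)}\Big).
\end{equation}
\end{theorem}

\pf Let $\tau=\sqrt\theta$, and let $K$ be the bracket on the right of (\ref{key}). Note that $|\nabla^2u|^{\frac32}$ has norm $E^{\frac32}$ in $L^{\frac43}(B_r)$. By (\ref{cons}) and (\ref{point}), Lemma \ref{linear} applies to $V=\Delta u\wedge u$ and gives $\|\nabla V\|_{L^{4/3}(B_{\tau r})}\le CK$. Differentiating (\ref{split}) and using (\ref{point}), we get
$$
|\nabla\Delta u|\le C\big(|\nabla V|+|\nabla^2u|^{\frac32}\big),\qquad\text{hence}\qquad\|\nabla\Delta u\|_{L^{\frac43}(B_{\tau r})}\le CK.
$$
Now apply Lemma \ref{linear} on $B_{\tau r}$ to $v=\partial_i\partial_ju$, which solves $\Delta v=\partial_i(\partial_j\Delta u)$. It bounds the left side of (\ref{key}) by $C(\tau^2E+K)\le CK$. \qed

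We draw two consequences. The first will limit the number of bubbles, and the second is needed only for the $C^0$-convergence in (ii).

\begin{corollary}\label{gap}
There is $\epsilon_0=\epsilon_0(k)>0$ such that every nonconstant biharmonic map $\omega:\R^4\to\Sk$ of finite Hessian energy satisfies $\|\nabla^2\omega\|_{L^2(\R^4)}\ge\epsilon_0$ and $\nabla^3\omega\in L^{\frac43}(\R^4)$.
\end{corollary}

\pf By (\ref{point}), $E=\|\nabla^2\omega\|_{L^2(\R^4)}$ is positive. Take $h=0$, $p=2$ and $r=\theta^{-2}$ in (\ref{key}), and let $\theta\to0$. The result is $E+\|\nabla^3\omega\|_{L^{4/3}(\R^4)}\le CE^{\frac32}$, which gives both claims. \qed

\begin{corollary}\label{uniform}
Let $u_m$ be approximate biharmonic maps on $U$ with bi-tension fields bounded in $L^p(U)$. If $u_m\to u$ strongly in $W^{2,2}_\loc(U)$, then $u_m\to u$ in $C^0_\loc(U)$.
\end{corollary}

\pf Fix $\theta\in(0,\frac14]$ and $\epsilon>0$ with $C(\theta+\epsilon^{\frac12})\le\frac12$, where $C$ is the constant of (\ref{key}). Let $U'\Subset U$, and write $E(r)=\|\nabla^2u_m\|_{L^2(B_r(x))}$. By strong convergence, there is a small $r_0\in(0,1]$ such that $E(r_0)\le\epsilon$ for all $m$ and all $x\in U'$. Then (\ref{key}) gives
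$$
E(\theta r)\le\tfrac12E(r)+Ar^{4-\frac4p},\qquad 0<r\le r_0,
$$
with $A$ independent of $m$, $x$ and $r$. Choose $0<\alpha\le4-\frac4p$ with $\theta^\alpha\ge\frac34$, and let $K=\max\{\epsilon r_0^{-\alpha},4A\}$. By induction on $n$, $E(r)\le Kr^\alpha$ for $r=\theta^nr_0$. Hence $E(r)\le K(r/\theta)^\alpha$ for all $r\le r_0$, and by (\ref{point}) and H\"older's inequality,
$$
\int_{B_r(x)}|\nabla u_m|\le Cr^3E(r)^{\frac12}\le C(K\theta^{-\alpha})^{\frac12}\,r^{3+\frac\alpha2}.
$$
Morrey's lemma \cite[Theorem 7.19]{GT} now bounds $\{u_m\}$ in $C^{\alpha/2}_\loc(U')$, and the Arzel\`a-Ascoli theorem applies. \qed

\section{Blow up analysis and selection of bubbles}

In this section we choose the bubbles, using weak convergence only. From now on $u_m$ and $u$ are as in Theorem \ref{main}. To treat (\ref{id1}) and (\ref{id2}) together, we write
$$
Q(v)=\nabla^2v\qquad\text{or}\qquad Q(v)=|\nabla v|^2.
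$$
Every statement about $Q$ is made for both choices. We extend $Q(u_m)$ and $Q(u)$ by zero outside $\Omega$. By (\ref{point}) and Rellich's theorem, $Q(u_m)\wto Q(u)$ in $L^2=L^2(\R^4)$, whose inner product we denote by $(\cdot,\cdot)$.

The operators
$$
T_{a,\lambda}f(x)=\lambda^{-2}f\Big(\frac{x-a}\lambda\Big),\qquad a\in\R^4,\ \lambda>0,
$$
form a group. They are unitary on $L^2$ and preserve $\|\nabla f\|_{L^{4/3}(\R^4)}$. For every $f\in L^2$ we have:
\begin{itemize}
\item[(A)] if $(a_m,\lambda_m)\to(a,\lambda)\in\R^4\times(0,\infty)$, then $T_{a_m,\lambda_m}f\to T_{a,\lambda}f$ strongly;
\item[(B)] if $|a_m|+|\log\lambda_m|\to\infty$, then $T_{a_m,\lambda_m}f\wto0$.
\end{itemize}
Both facts are clear for continuous $f$ of compact support, and extend by density.

Call two sequences $\{T_m\}$, $\{S_m\}$ in the group {\it orthogonal} if $(T_mf,S_mg)\to0$ for all $f,g\in L^2$. If they are not orthogonal, then by (B) the parameters of $T_m^{-1}S_m$ have a subsequence converging in $\R^4\times(0,\infty)$. So (A) gives:
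\begin{itemize}
\item[(C)] if $\{T_m\}$ and $\{S_m\}$ are not orthogonal, there is a subsequence along which $T_m^{-1}S_mf$ converges strongly for every $f\in L^2$.
\end{itemize}

\begin{lemma}\label{blow}
Let $a_m\to a\in\Omega$ and $\lambda_m\to0$. Then $v_m=u_m(a_m+\lambda_m\,\cdot)$ has a subsequence converging weakly in $W^{2,2}_\loc(\R^4)$. Whenever $v_m\wto\omega$, the map $\omega$ is biharmonic, has finite Hessian energy, and $T_{a_m,\lambda_m}^{-1}Q(u_m)\wto Q(\omega)$ in $L^2$.
\end{lemma}

\pf The domains of the $v_m$ exhaust $\R^4$, and $\|\nabla^2v_m\|_{L^2}\le M$. Together with $|v_m|=1$ and (\ref{point}), this bounds $v_m$ in $W^{2,2}_\loc$. The bi-tension field $\lambda_m^4h_m(a_m+\lambda_m\,\cdot)$ of $v_m$ has $L^p$-norm at most $M\lambda_m^{4-4/p}\to0$, so $\omega$ is biharmonic by Lemma \ref{law}. Finally, $T_{a_m,\lambda_m}^{-1}Q(u_m)=Q(v_m)$ is bounded in $L^2$, and it tends to $Q(\omega)$ in distributions because $v_m\to\omega$ in $W^{1,2}_\loc$. \qed

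If $v_m\wto\omega$ as in Lemma \ref{blow} and $\omega$ is nonconstant, we call $(\{T_{a_m,\lambda_m}\},\omega)$ a {\it bubble at $a$}. Suppose that some subsequence of $\{u_m\}$ has $N\ge0$ bubbles $(\{T^j_m\},\omega_j)$, $1\le j\le N$, whose sequences $\{T_m^j\}$ are pairwise orthogonal. Put $T_m^0=\mathrm{Id}$ and $\omega_0=u$. By (B), $\{T^0_m\}$ is orthogonal to the other sequences. Define the remainder $R_m$ by
\begin{equation}\label{dec}
Q(u_m)=\sum_{j=0}^NT_m^jQ(\omega_j)+R_m.
\end{equation}
It is bounded in $L^2$, and Lemma \ref{blow} and orthogonality give
\begin{equation}\label{old}
(T_m^j)^{-1}R_m\wto0,\qquad 0\le j\le N.
\end{equation}
So the inner product of any two different terms on the right of (\ref{dec}) tends to zero. Taking $Q(v)=\nabla^2v$ and using Corollary \ref{gap}, we obtain the energy inequality
\begin{equation}\label{count}
N\epsilon_0^2\le\sum_{j=1}^N\int_{\R^4}|\nabla^2\omega_j|^2\le\liminf_{m\to\infty}\int_\Omega|\nabla^2u_m|^2\le M^2.
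\end{equation}

Therefore, among all subsequences and all such families of bubbles, there is one with the largest $N$. {\it We fix this subsequence and this family for the rest of the paper.} The family remains maximal along every further subsequence.

\begin{lemma}\label{weak}
Let $S_m=T_{b_m,s_m}$, where the $b_m$ lie in a compact subset of $\Omega$ and the $s_m>0$ are bounded. Then $S_m^{-1}R_m\wto0$ in $L^2$.
\end{lemma}

\pf It is enough to show that an arbitrary subsequence has a further subsequence with this property. There are two cases.

Suppose $\{S_m\}$ is not orthogonal to $\{T_m^j\}$ for some $0\le j\le N$. By (C) and (\ref{old}), along a subsequence,
$$
(S_m^{-1}R_m,f)=\big((T_m^j)^{-1}R_m,\ (T_m^j)^{-1}S_mf\big)\to0\qquad\text{for all }f\in L^2.
$$

Suppose instead that $\{S_m\}$ is orthogonal to $\{T_m^j\}$ for all $0\le j\le N$. The case $j=0$ and (A) force $s_m\to0$. By Lemma \ref{blow} we may assume that $b_m\to b\in\Omega$ and $u_m(b_m+s_m\,\cdot)\wto\omega$. Since $N$ is maximal, $\omega$ is constant, and so $S_m^{-1}Q(u_m)\wto0$. Orthogonality gives $S_m^{-1}T_m^jQ(\omega_j)\wto0$ for each $j$. The claim now follows from (\ref{dec}). \qed

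\section{$L^2$-estimate of the remainder}

We now improve Lemma \ref{weak} to strong convergence. The tool is a refined Sobolev inequality. For a scalar or vector valued function $f$ on $\R^4$, set
$$
[f]=\sup_{x\in\supp f,\ r>0}\ r^{-2}\Big|\int_{B_r(x)}f\Big|.
$$

\begin{lemma}\label{refined}
Every $f\in W^{1,\frac43}(\R^4)$ satisfies
$$
\int_{\R^4}|f|^2\le C\,[f]^{\frac23}\int_{\R^4}|\nabla f|^{\frac43}.
$$
\end{lemma}

\pf Let $\mathcal M(x)$ be the supremum of the averages of $|\nabla f|$ over balls centered at $x$. The average of $f$ over $B_r(x)$ is $|B_1|^{-1}\int_{B_1}f(x+ry)\,dy$, and its derivative in $r$ is at most $\mathcal M(x)$ in absolute value. Hence, at every Lebesgue point $x\in\supp f$,
$$
|f(x)|\le r\mathcal M(x)+Cr^{-2}[f]\qquad\text{for all }r>0.
$$
Taking the infimum over $r$ gives $|f(x)|^2\le C[f]^{\frac23}\mathcal M(x)^{\frac43}$. Integrate, and use the maximal theorem $\int\mathcal M^{\frac43}\le C\int|\nabla f|^{\frac43}$ \cite[Chapter I, Theorem 1]{S}. \qed

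\begin{lemma}\label{strong}
$R_m\to0$ strongly in $L^2_\loc(\Omega)$.
\end{lemma}

\pf Fix $\eta\in C_0^\infty(\Omega)$. By (\ref{point}), sphere valued maps satisfy
$$
|\nabla Q(v)|\le|\nabla^3v|+C|\nabla^2v|^{\frac32}.
$$
So Theorem \ref{third}, with $\theta=\frac14$, bounds $Q(u_m)$ in $W^{1,\frac43}_\loc(\Omega)$, and the weak limit $Q(u)$ lies in the same space. For $j\ge1$, the $L^{\frac43}(\R^4)$-norm of $\nabla\big(T_m^jQ(\omega_j)\big)$ does not depend on $m$, and it is finite by Corollary \ref{gap}. As $R_m$ is bounded in $L^2$, it follows that $\eta R_m$ is bounded in $W^{1,\frac43}(\R^4)$. By Lemma \ref{refined}, it remains to prove that $[\eta R_m]\to0$.

If this fails, then along a subsequence there are $c>0$, $b_m\in\supp\eta$ and $s_m>0$ such that, with $S_m=T_{b_m,s_m}$,
$$
c\le s_m^{-2}\Big|\int_{B_{s_m}(b_m)}\eta R_m\Big|=\Big|\int_{B_1}\eta(b_m+s_my)\,(S_m^{-1}R_m)(y)\,dy\Big|.
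$$
Since $\eta R_m$ is bounded in $L^1$, the $s_m$ are bounded. We may thus assume that $b_m$ and $s_m$ converge, so that $\eta(b_m+s_m\,\cdot)$ converges uniformly on $B_1$. By Lemma \ref{weak} the last integral tends to zero, a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Assertion (i) is contained in Lemma \ref{law}.

Take the subsequence and the bubbles fixed in \S3, and let $a^j\in\Omega$ be the point at which the $j$-th bubble sits. Let $x_1,\dots,x_L$ be the distinct points among $a^1,\dots,a^N$, and let $\omega_{i1},\dots,\omega_{iL_i}$ list the maps $\omega_j$ with $a^j=x_i$. Then $L_i\ge1$, and $\sum_iL_i=N\le M^2/\epsilon_0^2$ by (\ref{count}). These maps are nonconstant by definition. They are biharmonic with finite Hessian energy by Lemma \ref{blow}, and hence smooth by \cite{CWY}.

Write $T_m^j=T_{a_m^j,\lambda_m^j}$. For $j\ge1$, $\rho>0$ and large $m$,
\begin{equation}\label{tail}
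\int_{\R^4\setminus B_\rho(a^j)}|T_m^jQ(\omega_j)|^2\le\int_{\{|y|\ge\rho/(2\lambda_m^j)\}}|Q(\omega_j)|^2\to0.
\end{equation}
By (\ref{dec}), (\ref{tail}) and Lemma \ref{strong}, $\nabla^2u_m\to\nabla^2u$ in $L^2_\loc(\Omega\setminus\Sigma)$. Since $u_m\to u$ in $W^{1,2}_\loc(\Omega)$, we get $u_m\to u$ in $W^{2,2}_\loc(\Omega\setminus\Sigma)$. Corollary \ref{uniform} then gives convergence in $C^0_\loc(\Omega\setminus\Sigma)$. This proves (ii).

Finally, let $B=B_{r_i}(x_i)$, with characteristic function $\chi_B$. The closure of $B$ lies in $\Omega$ and meets $\Sigma$ only at $x_i$. So (\ref{dec}), (\ref{tail}) and Lemma \ref{strong} show that
$$
\Big\|\chi_BQ(u_m)-\chi_BQ(u)-\sum_{j:\,a^j=x_i}T_m^jQ(\omega_j)\Big\|_{L^2(\R^4)}\to0.
$$
The operators $T_m^j$ are unitary, and the sequences $\{T_m^j\}$, $0\le j\le N$, are pairwise orthogonal. Therefore
$$
\lim_{m\to\infty}\int_B|Q(u_m)|^2=\int_B|Q(u)|^2+\sum_{j=1}^{L_i}\int_{\R^4}|Q(\omega_{ij})|^2.
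$$
For $Q(v)=\nabla^2v$ this is (\ref{id1}), and for $Q(v)=|\nabla v|^2$ it is (\ref{id2}). This proves (iii). \qed

\end{document}
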